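\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\HH}{\widetilde{H}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ini}{in}

\begin{document}
\title[Betti numbers of balanced complexes]{Betti numbers of balanced simplicial complexes via Koszul cokernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give elementary proofs, over any field, of the bounds of Juhnke-Kubitzke and Venturello for the graded Betti numbers of balanced Cohen-Macaulay complexes and of ideals containing many quadrics. We estimate the cokernel of a single Koszul differential and use no extremality theorem for lex or lex-plus-squares ideals. The lex-plus-squares bound is false as originally stated. We supply the missing term and show that the corrected bound for ideals is sharp. We also deduce the bound for the linear strand of balanced normal pseudomanifolds, and we compute the Betti numbers of stacked cross-polytopal spheres without a recursion.
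\end{abstract}

\maketitle

\section{Introduction}

The graded Betti numbers of a Stanley-Reisner ring record the homology of all induced subcomplexes, so upper bounds for them restrict the triangulations of a given space. Migliore and Nagel \cite{MN} found such bounds for simplicial polytopes, and Murai \cite{MurTight} related them to tight triangulations. For \emph{balanced} complexes, a class that goes back to Stanley \cite{St}, the problem was taken up by Juhnke-Kubitzke and Venturello \cite{JV}. Their central results are two bounds for balanced Cohen-Macaulay complexes, each derived from a bound for ideals that contain a prescribed number of quadrics.

The proofs in \cite{JV} rest on substantial theorems. The first bound uses the theorem of Bigatti, Hulett and Pardue \cite{Bi,Hu,Pa} and the Eliahou-Kervaire formula \cite{EK}. The second uses the lex-plus-squares theorem of Mermin, Peeva and Stillman \cite{MPS} and Mermin and Murai \cite{MM}, a mapping cone formula, and a case analysis of colon ideals. Other proofs of such extremality theorems are given in \cite{CGP,CK}, and the recent preprint \cite{OAI} treats Artinian regular sequences in characteristic zero. All of these results fix an entire Hilbert function, whereas the bounds of \cite{JV} fix only the number of quadrics.

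The purpose of this note is to show that in this situation the general theorems can be dispensed with. We replace Koszul homology by the cokernel of one Koszul differential. This cokernel is right exact and has an evident spanning set, and both bounds become counting problems about graphs. Besides textbook facts on Koszul homology and regular sequences, the two inequalities use only that Betti numbers do not decrease on passing to an initial ideal. For balanced complexes even this is not needed.

One statement has to be corrected. The second bound, as printed in \cite[Theorems 5.5 and 5.7]{JV}, fails for the graph $K_{3,2}$, because one term is missing. We prove the bound with that term included, and the corrected bound for ideals is attained. All references to \cite{JV} are to the arXiv version.

The note is organized as follows:
\begin{itemize}
\item Section~\ref{sec:prelim} introduces the cokernels and their spanning sets.
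\item In Section~\ref{sec:first} we obtain the first bound (Theorems~\ref{thm:first} and~\ref{thm:firstbal}) by repeatedly deleting a vertex of least degree.
\item In Section~\ref{sec:second} we obtain the second bound (Theorems~\ref{thm:second} and~\ref{thm:secondbal}). An explicit projection of the Koszul complex reduces it to shifted ideals, and an exchange of edges finishes the proof.
\item Section~\ref{sec:pseudo} derives the bound for pseudomanifolds from the first bound.
\item Section~\ref{sec:stacked} treats stacked cross-polytopal spheres.
\end{itemize}
We do not revisit the bound for arbitrary balanced complexes \cite[Theorem 3.1]{JV}, whose proof there takes only a few lines. In Example~\ref{ex:toy} we compare the bounds on the running example of \cite{JV}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Koszul cokernels}
Let $\FF$ be any field, $S=\FF[x_1,\dots,x_n]$, $\m=(x_1,\dots,x_n)$ and $P=(x_1^2,\dots,x_n^2)$. The lexicographic order has $x_1>\dots>x_n$. For a monomial $u\neq1$, we write $\min(u)$ and $\max(u)$ for the smallest and the largest index of a variable dividing $u$. For $C\subseteq[n]$ we put $x_C=\prod_{c\in C}x_c$. We set $\binom{a}{k}=0$ unless $0\le k\le a$.

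Let $\Lambda$ be the exterior algebra on $e_1,\dots,e_n$, with basis $e_T$, $T\subseteq[n]$. For a finitely generated graded $S$-module $M$, the Koszul complex $\Lambda\otimes M$ has differential $\partial(e_T\otimes f)=\sum_{t\in T}\pm e_{T\setminus t}\otimes x_tf$, and $\beta_{i,i+j}(M)$ is the dimension of its homology at $\Lambda^i\otimes M_j$. For $i,j\geq 0$ define
\[
c_{i,j}(M)=\dim_\FF\coker\bigl(\partial\colon\Lambda^{i+1}\otimes M_{j-1}\to\Lambda^i\otimes M_j\bigr).
\]
This number does not depend on the numbering of the variables.

\begin{lemma}\label{lem:basic}
Let $I\subseteq S$ be a homogeneous ideal.
\begin{enumerate}
\item[(i)] $\beta_{i,i+j}(S/I)\le c_{i,j}(S/I)=\beta_{i,i+j}(S/(I+\m^{j+1}))$.
\item[(ii)] $\beta_{i,i+j}(M)=c_{i,j}(M)+c_{i-1,j+1}(M)-\binom{n}{i-1}\dim_\FF M_{j+1}$ for $i\ge1$.
\item[(iii)] If $M'\to M\to M''\to0$ is exact, then $c_{i,j}(M'')\le c_{i,j}(M)\le c_{i,j}(M')+c_{i,j}(M'')$.
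\item[(iv)] $c_{i,j}(S/I)\le c_{i,j}(S/\ini I)$, where $\ini I$ is the initial ideal for any term order.
\end{enumerate}
\end{lemma}

\begin{proof}
The difference $c_{i,j}(M)-\beta_{i,i+j}(M)$ is the rank of $\partial\colon\Lambda^i\otimes M_j\to\Lambda^{i-1}\otimes M_{j+1}$. This gives (i) and (ii). The cokernel defining $c_{i,j}(M)$ is a graded piece of $\coker(\Lambda^{i+1}\otimes S\to\Lambda^i\otimes S)\otimes_SM$, so (iii) is right exactness of the tensor product. For (iv), apply the standard inequality $\beta_{i,i+j}(S/I')\le\beta_{i,i+j}(S/\ini I')$ \cite[Section 3.3]{HH} to $I'=I+\m^{j+1}$ and use (i).
\end{proof}

\subsection{Spanning sets}
For $T,C\subseteq[n]$ write $T\succeq C$ if $\sum_{t\in T}2^t\ge\sum_{c\in C}2^c$. Thus $T\succ C$ means that the largest element of the symmetric difference $T\triangle C$ lies in $T$. Define weights
\[
w_i(u)=\sum_{\ell=\max(u)}^n\binom{\ell-1}{i-1}=\binom ni-\binom{\max(u)-1}{i},
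\qquad
v_i(C)=\#\{T:|T|=i,\ T\succeq C\}.
\]
The first counts the $i$-sets having an element $\ge\max(u)$. These weights also appear in the formulas of Bigatti \cite{Bi} and Murai \cite[Proposition 2.1]{MurBPP} for Borel and Borel-plus-powers ideals.

A monomial ideal $J\supseteq P$ is \emph{shifted} if $x_sx_C\in J$ implies $x_rx_C\in J$ whenever $r<s$ and $r,s\notin C$.

\begin{lemma}\label{lem:span}
Let $J\subseteq S$ be a monomial ideal and $j\ge1$.
\begin{enumerate}
\item[(i)] $c_{i,j}(S/J)\le\sum w_i(u)$, summed over the monomials $u\notin J$ of degree $j$.
\item[(ii)] If $P\subseteq J$, then $c_{i,j}(S/J)\le\sum v_i(C)$, summed over the $j$-sets $C$ with $x_C\notin J$. Equality holds if $J$ is shifted.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $a=\max(u)$ exceeds every element of $T$. Then $\partial(e_{T\cup a}\otimes u/x_a)$ is $\pm e_T\otimes u$ plus terms $\pm e_{T'}\otimes u'$ with $\max(u')\le a\in T'$. Hence the elements counted by the sum span the cokernel.

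(ii) Suppose that $T\prec C$, so that $a=\max(T\triangle C)$ lies in $C$. Since squares vanish,
\[
\partial(e_{T\cup a}\otimes x_{C\setminus a})=\pm e_T\otimes x_C+\sum_{t\in T\setminus C}\pm e_{(T\setminus t)\cup a}\otimes x_{(C\setminus a)\cup t}.
\]
Each pair $(T',C')$ in the last sum has $T'\triangle C'=T\triangle C$ and $a\in T'$, so $T'\succ C'$. Hence the $e_T\otimes x_C$ with $T\succeq C$ span the cokernel. The same is trivially true in degree $0$.

Now let $J$ be shifted. By what we just proved and $\partial^2=0$, the image of $\Lambda^{i+1}\otimes(S/J)_{j-1}$ is spanned by the $\partial(e_T\otimes x_C)$ with $T\succeq C$. Such an element is zero if $T=C$. Otherwise put $a=\max(T\triangle C)\in T$. If $x_ax_C\in J$, then $x_tx_C\in J$ for all $t\in T$, and the element is again zero. The remaining pairs inject, by $(T,C)\mapsto(T',C')=(T\setminus a,C\cup a)$, into the pairs with $T'\prec C'$ and $x_{C'}\notin J$. The rank of $\partial$ is therefore at most the number of these pairs, which is the reverse inequality.
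\end{proof}

\subsection{Balanced complexes}
A $(d-1)$-dimensional complex $\Delta$ is \emph{balanced} if its vertices are partitioned into color classes $V_1,\dots,V_d$ such that no edge is monochromatic. We write $\FF[\Delta]$ for its Stanley-Reisner ring, $n_k=|V_k|$ and $n=\sum_kn_k$. Discard one vertex of each color, and let $R$ be the polynomial ring on the other $n-d$ vertices. Let $Q\subseteq R$ be generated by all products of two variables of the same color, squares included. Then $Q$ has $\sum_k\binom{n_k}2$ generators, of which $\sum_k\binom{n_k-1}2$ are squarefree.

\begin{lemma}\label{lem:color}
If $\Delta$ is balanced and Cohen-Macaulay over $\FF$, then $\beta_{i,i+j}(\FF[\Delta])\le c_{i,j}(R/Q)$, where the right side is computed over $R$.
\end{lemma}

\begin{proof}
We use Stanley's linear forms $\theta_k=\sum_{v\in V_k}x_v$ \cite{St}. In $\FF[\Delta]$ we have $x_v^2=x_v\theta_k$ for $v\in V_k$. Eliminating the discarded variables thus exhibits $A=\FF[\Delta]/(\theta_1,\dots,\theta_d)$ as a quotient of $R/Q$. In particular $A$ is Artinian, so the $\theta_k$ form a regular sequence, and $\FF[\Delta]$ has the same Betti numbers as the $R$-module $A$ \cite[Proposition 1.1.5]{BH}. Apply Lemma~\ref{lem:basic}(i) and (iii).
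\end{proof}

\section{The first bound in the Cohen-Macaulay case}\label{sec:first}

\subsection{Ideals with many quadrics}
For $0\le b\le\binom{n+1}2$, let $L_b$ be the ideal generated by the $b$ lexicographically largest monomials of degree $2$. The following proof is modeled on the classical way of bounding the number of cliques in a graph with a given number of edges (cf.\ \cite{Er}).

\begin{proposition}\label{prop:peel}
If $I\subseteq S$ is homogeneous and $\dim_\FF I_2\ge b$, then for $i\ge0$ and $j\ge2$,
\[
c_{i,j}(S/I)\le U_{i,j}(n,b):=\sum_{u\notin L_b,\ \deg u=j}w_i(u).
\]
\end{proposition}

\begin{proof}
Let $\delta_s$ be the total weight of the monomials $u$ of degree $j-1$ with $\min(u)=n-s+1$. Lowering all indices of a monomial by one does not decrease its weight, so $0\le\delta_1\le\dots\le\delta_n$. Let $g(e)$ be the sum of the first $e$ terms of the sequence
\begin{equation}\label{eq:seq}
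\delta_1;\quad\delta_1,\delta_2;\quad\delta_1,\delta_2,\delta_3;\quad\dots
\end{equation}
A monomial of degree $j$ lies outside $L_b$ exactly when the product $x_rx_s$ ($r\le s$) of its first two factors does. The monomials beginning with $x_rx_s$ have total weight $\delta_{n-s+1}$. Listing the $x_rx_s$ in increasing lexicographic order produces \eqref{eq:seq}, so $U_{i,j}(n,b)=g\bigl(\binom{n+1}2-b\bigr)$. By Lemma~\ref{lem:basic}(iv) and the monotonicity of $g$, it suffices to prove
\[
c_{i,j}(A)\le g(e)\qquad\text{for $A=S/J$ with $J$ monomial and $e=\dim_\FF A_2$.}
\]

We induct on $e$. If $e=0$, then $A_j=0$. Otherwise, call variables $x,y$ (possibly equal) \emph{neighbors} if $xy\notin J$. Choose $x$ with the least positive number $t$ of neighbors. Each of its $t$ neighbors divides at least $t$ quadratic monomials outside $J$, so $e\ge t+(t-1)+\dots+1=\binom{t+1}2$.

The module $xA$ is generated in degree $1$ and is annihilated by all non-neighbors of $x$. Renumber the variables so that the neighbors of $x$ are the last $t$. Lemmas~\ref{lem:basic}(iii) and~\ref{lem:span}(i) give
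\[
c_{i,j}(xA)\le c_{i,j-1}\bigl(S/(x_1,\dots,x_{n-t})\bigr)\le\delta_1+\dots+\delta_t .
\]
Since $\dim_\FF(A/xA)_2=e-t$, the sequence $xA\to A\to A/xA\to 0$ and induction yield
\[
c_{i,j}(A)\le g(e-t)+\delta_1+\dots+\delta_t.
\]
Write $e=\binom{m+1}2+h$ with $0\le h\le m$; then $m\ge t$. The last $t$ summands of $g(e)$ are $\delta_{h-t+1},\dots,\delta_h$ if $h\ge t$, and $\delta_{m-t+h+1},\dots,\delta_m,\delta_1,\dots,\delta_h$ if $h<t$. In both cases their sum is at least $\delta_1+\dots+\delta_t$. Hence $c_{i,j}(A)\le g(e)$.
\end{proof}

An ideal $J$ generated by $b$ independent quadrics is \emph{Gotzmann} if $\dim_\FF J_3$ takes its least possible value $\dim_\FF(L_b)_3$. By the persistence theorem \cite{Go}, $S/J$ and $S/L_b$ then have the same Hilbert function. We need this only for the equality statement in the next result, which is \cite[Theorem 4.4]{JV}.

\begin{theorem}\label{thm:first}
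Let $I\subseteq S$ be homogeneous with $\dim_\FF I_2\ge b\ge1$, and let $x_px_q$ ($p\le q$) be the $b$-th largest monomial of degree $2$. For $i\ge0$ and $j\ge2$, we have $\beta_{i,i+j}(S/I)\le U_{i,j}(n,b)$, and
\[
U_{i,j}(n,b)=\sum_{\ell=p+1}^n\binom{\ell-p+j-1}{j}\binom{\ell-1}{i-1}+\sum_{\ell=q+1}^n\binom{\ell-q+j-2}{j-1}\binom{\ell-1}{i-1}.
\]
The bound is attained for all $i$ if $I=J+\m^{j+1}$, where $J$ is a Gotzmann ideal generated by $b$ independent quadrics.
\end{theorem}

\begin{proof}
The inequality follows from Lemma~\ref{lem:basic}(i) and Proposition~\ref{prop:peel}. The monomials of degree $j$ outside $L_b$ are those in $x_{p+1},\dots,x_n$, together with $x_p$ times those of degree $j-1$ in $x_{q+1},\dots,x_n$. Counting the ones with $\max(u)\le\ell$ gives the formula.

For the last claim we may assume $i\ge1$, since $U_{0,j}=0$. The map $(u,\ell)\mapsto ux_\ell$, for $\ell\ge\max(u)$, shows that $U_{i,j}=\sum\binom{\max(u')-1}{i-1}$, summed over the monomials $u'\notin L_b$ of degree $j+1$. Hence
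\[
U_{i,j}+U_{i-1,j+1}=\binom n{i-1}\dim_\FF(S/L_b)_{j+1}=\binom n{i-1}\dim_\FF(S/J)_{j+1}.
\]
By Lemma~\ref{lem:basic}(ii), the right side is at most $c_{i,j}(S/J)+c_{i-1,j+1}(S/J)$. Proposition~\ref{prop:peel} now forces $c_{i,j}(S/J)=U_{i,j}$, and Lemma~\ref{lem:basic}(i) finishes the proof.
\end{proof}

\subsection{Application to balanced complexes}
We recover \cite[Theorem 4.7]{JV}.

\begin{theorem}\label{thm:firstbal}
Let $\Delta$ be a $(d-1)$-dimensional balanced Cohen-Macaulay complex on $n$ vertices, and let $b=\sum_k\binom{n_k}2$. Then $\beta_{i,i+j}(\FF[\Delta])\le U_{i,j}(n-d,b)$ for $i\ge0$ and $j\ge2$.
\end{theorem}

\begin{proof}
Combine Lemma~\ref{lem:color} with Proposition~\ref{prop:peel} for $Q\subseteq R$.
\end{proof}

\section{The second bound in the Cohen-Macaulay case}\label{sec:second}

\subsection{Ideals containing the squares of the variables}
We use the shifting operation of Erd\H{o}s, Ko and Rado \cite{EKR}. Its effect on Betti numbers was studied by Murai and Hibi \cite{MH}, and by Mermin and Murai \cite{MM} in the presence of pure powers. For cokernels, one projection suffices, in every characteristic.

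\begin{lemma}\label{lem:shift}
For every monomial ideal $J\supseteq P$ there is a shifted ideal $J'\supseteq P$ with the same Hilbert function such that $c_{i,j}(S/J)\le c_{i,j}(S/J')$.
\end{lemma}

\begin{proof}
We regard $J$ as an ideal of $E=S/P$. Fix $r<s$, and let $E'\subseteq E$ be the subalgebra generated by the variables other than $x_r,x_s$. Write
\[
J=N_0\oplus x_rN_r\oplus x_sN_s\oplus x_rx_sN_{rs}
\]
with monomial ideals $N_0\subseteq N_r\cap N_s\subseteq N_r+N_s\subseteq N_{rs}$ of $E'$. Then
\[
J'=N_0\oplus x_r(N_r+N_s)\oplus x_s(N_r\cap N_s)\oplus x_rx_sN_{rs}
\]
is an ideal with the same Hilbert function. If $J'\ne J$, the sum of all indices of all monomials of the ideal has dropped. Repeating such steps therefore ends in a shifted ideal, and it is enough to prove the inequality for one step.

The Koszul complex $\Lambda\otimes E$ is the tensor product of the Koszul complex $K$ of $\FF[x_r,x_s]/(x_r^2,x_s^2)$ and that of $E'$. Bigrade $K$ by giving $e_r,x_r$ degree $(1,0)$ and $e_s,x_s$ degree $(0,1)$. Let $\tau$ be the automorphism of $K$ that exchanges $r$ and $s$. Define $\pi\colon K\to K$ as follows. In bidegree $(\alpha,\alpha')\ne(1,1)$, let $\pi$ be the identity if $\alpha\ge\alpha'$, and $\tau$ if $\alpha<\alpha'$. In bidegree $(1,1)$, put
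\[
e_re_s\mapsto0,\qquad e_rx_s\mapsto e_sx_r,\qquad e_sx_r\mapsto e_sx_r,\qquad x_rx_s\mapsto x_rx_s .
\]
We have $\pi^2=\pi$. Moreover $\pi\partial=\partial\pi$, because $\partial(e_re_s)=e_sx_r-e_rx_s$ and $\partial(e_rx_s)=\partial(e_sx_r)=x_rx_s$. Extend $\pi$ and $\tau$ to $\Lambda\otimes E$ by the identity on the second factor. Then $\pi$ preserves each $\Lambda^i\otimes E_j$, and by its definition:
\begin{itemize}
\item on $\Lambda\otimes E'$ and on $\Lambda\otimes x_rx_sE'$, it changes only the exterior factor;
\item on $\Lambda\otimes x_rE'$ it is the identity, and on $\Lambda\otimes x_sE'$ it equals $\tau$.
\end{itemize}

For a subspace $X$, put $X^*=\pi X\oplus(X\cap\ker\pi)$. This operation preserves dimensions and inclusions, and it fixes $\pi$-stable subspaces. The subspace $\Lambda\otimes(N_0\oplus x_rx_sN_{rs})$ is $\pi$-stable. On $\Lambda\otimes(x_rN_r\oplus x_sN_s)$, the map $\pi$ has image $\Lambda\otimes x_r(N_r+N_s)$ and kernel $\{\xi-\tau\xi:\xi\in\Lambda\otimes x_s(N_r\cap N_s)\}$. It follows that $(\Lambda^i\otimes J_j)^*=\Lambda^i\otimes J'_j$. The space $B=\partial(\Lambda^{i+1}\otimes E_{j-1})$ is $\pi$-stable, so
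\[
B+\Lambda^i\otimes J'_j\ \subseteq\ (B+\Lambda^i\otimes J_j)^*.
\]
The codimensions of the two sides in $\Lambda^i\otimes E_j$ are $c_{i,j}(E/J')$ and $c_{i,j}(E/J)$.
\end{proof}

For $0\le b\le\binom n2$, let $M_b$ be the ideal generated by $P$ and the $b$ lexicographically largest squarefree monomials of degree $2$. It is shifted.

\begin{proposition}\label{prop:exchange}
If $I\supseteq P$ is homogeneous and $\dim_\FF(S/I)_2\le\binom n2-b$, then for $i\ge0$ and $j\ge2$,
\[
c_{i,j}(S/I)\le W_{i,j}(n,b):=\sum_{x_C\notin M_b,\ |C|=j}v_i(C).
\]
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:basic}(iv) and~\ref{lem:shift}, we may assume that $I$ is a shifted monomial ideal. Let $G$ and $H$ be the sets of pairs $r<s$ with $x_rx_s\notin I$ and $x_rx_s\notin M_b$, respectively. Then $|G|\le|H|$. Let $\omega(r,s)\ge0$ be the total weight of all $j$-sets whose two smallest elements are $r<s$. By Lemma~\ref{lem:span}(ii), $c_{i,j}(S/I)\le\sum_G\omega$. On the other hand $W_{i,j}(n,b)=\sum_H\omega$, since $x_C\notin M_b$ exactly when the two smallest elements of $C$ form a pair in $H$. It therefore suffices to show that
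\[
\omega(r,s)\le\omega(r',s')\qquad\text{for }(r,s)\in G\setminus H\text{ and }(r',s')\in H\setminus G.
\]
As $x_rx_s$ is lexicographically larger than $x_{r'}x_{s'}$, we have $r\le r'$. As $I$ is shifted and contains $x_{r'}x_{s'}$ but not $x_rx_s$, we must have $s'<s$. Given a $j$-set beginning with $r,s$, replace $r$ by $r'$ and subtract $s-s'$ from all other elements. This is an injection into the $j$-sets beginning with $r',s'$. It lowers the largest element, so it does not decrease $v_i$.
\end{proof}

It remains to write the bound in the form used in \cite{JV}.

\begin{theorem}\label{thm:second}
Let $I\supseteq P$ be homogeneous with $\dim_\FF(S/I)_2\le\binom n2-b$ for some $b\geq 1$, and let $x_px_q$ ($p<q$) be the $b$-th largest squarefree monomial of degree $2$. For $i\ge0$ and $j\ge2$, we have $\beta_{i,i+j}(S/I)\le W_{i,j}(n,b)$, and
\begin{align}
W_{i,j}(n,b)=\sum_{k=0}^{j-1}\Bigg[&\binom{n-p}{k}\sum_{\ell=p+j-k+1}^{n-k}\binom{\ell-p-1}{j-k}\binom{\ell-j+k-1}{i-k-1}\notag\\
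{}+{}&\binom{n-q}{k}\sum_{\ell=q+j-k}^{n-k}\binom{\ell-q-1}{j-k-1}\binom{\ell-j+k-1}{i-k-1}\notag\\
{}+{}&\binom{n-q}{k-1}\sum_{\ell=q+j-k}^{n-k}\binom{\ell-q}{j-k}\binom{\ell-j+k-1}{i-k-1}\Bigg]\notag\\
{}+{}&\binom{n-j}{i-j}\left(\binom{n-p}{j}+\binom{n-q}{j-1}\right)\notag\\
{}+{}&\binom{n-q}{j-1}\sum_{\ell=p+1}^{q}\binom{\ell-2}{i-j}.\label{eq:missing}
\end{align}
The bound is attained for all $i$ by $I=M_b+\m^{j+1}$.
\end{theorem}

\begin{proof}
The inequality follows from Lemma~\ref{lem:basic}(i) and Proposition~\ref{prop:exchange}. The last claim follows from Lemmas~\ref{lem:basic}(i) and~\ref{lem:span}(ii).

By definition, $W_{i,j}(n,b)$ counts the pairs $T\succeq C$ with $|T|=i$ and $|C|=j$ such that either $C\subseteq[p+1,n]$, or $p\in C\subseteq\{p\}\cup[q+1,n]$. The pairs with $C\subseteq T$ give the fourth line.

For the other pairs, put $F=T\cap C$ and $k=|F|<j$. Renumber $[n]\setminus F$ increasingly as $[n-k]$, and let $\ell$ be the new number of $\max(T\triangle C)\in T$. Once $F$, $\ell$ and $C$ are chosen, the remaining $i-k-1$ elements of $T$ can be chosen in $\binom{\ell-1-(j-k)}{i-k-1}$ ways. The choices of $F$ and of $C\setminus F\subseteq[\ell-1]$ are as follows.
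\begin{itemize}
\item If $p\notin C$, there are $\binom{n-p}k\binom{\ell-p-1}{j-k}$ choices. This gives the first line.
\item If $p\in C\setminus F$ and $\ell>q$, there are $\binom{n-q}k\binom{\ell-q-1}{j-k-1}$ choices. This gives the second line.
\item If $p\in F$, then $[q+1,n]\setminus F$ is renumbered as $[q,n-k]$, and there are $\binom{n-q}{k-1}\binom{\ell-q}{j-k}$ choices. This gives the third line.
\item If $p\in C\setminus F$ and $p<\ell\le q$, then $C\setminus F=\{p\}$ and $k=j-1$, and there are $\binom{n-q}{j-1}$ choices. This gives the last line.\qedhere
\end{itemize}
\end{proof}

\subsection{Application to balanced complexes}

\begin{theorem}\label{thm:secondbal}
Let $\Delta$ be a $(d-1)$-dimensional balanced Cohen-Macaulay complex on $n$ vertices, and let $b=\sum_k\binom{n_k-1}2$. Then $\beta_{i,i+j}(\FF[\Delta])\le W_{i,j}(n-d,b)$ for $i\ge0$ and $j\ge2$.
\end{theorem}

\begin{proof}
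Combine Lemma~\ref{lem:color} with Proposition~\ref{prop:exchange} for $Q\subseteq R$.
\end{proof}

\begin{remark}
Theorems 5.5 and 5.7 of \cite{JV} assert these bounds without the last line of \eqref{eq:missing}. That line is zero if $i<j$ or $j>n-q+1$, and in this range we recover the printed statements. Whenever it is nonzero, $M_b+\m^{j+1}$ contradicts the printed bound for ideals.

The printed bound for complexes fails as well. For $\Delta=K_{3,2}$ we have $n-d=3$, $b=1$ and $(p,q)=(1,2)$. For $i=j=2$, the first three lines vanish and the fourth equals $2$. But $K_{3,2}$ has three induced $4$-cycles, so Hochster's formula gives $\beta_{2,4}(\FF[\Delta])=3=W_{2,2}(3,1)$. The omission occurs in Case 3.1(b) of the proof in \cite{JV}: for $k=j-1$, the generators $x_px_\ell$, $p<\ell\le q$, of the colon ideal are not counted.
\end{remark}

\begin{example}\label{ex:toy}
Let $d=4$ and $n_1=\dots=n_4=3$. The bounds for $\beta_{i,i+2}(\FF[\Delta])$ are
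\[
\begin{array}{r|rrrrrrrr}
i&1&2&3&4&5&6&7&8\\\hline
U_{i,2}(8,12)&62&360&915&1317&1156&617&185&24\\
W_{i,2}(8,4)&38&304&845&1261&1128&609&184&24\\
c_{i,2}(R/Q)&32&294&840&1260&1128&609&184&24
\end{array}
\]
The last row comes from Lemma~\ref{lem:basic}(ii) by descending induction on $j$. Indeed, $R/Q$ is a tensor product of four copies of $\FF[x,y]/(x,y)^2$, so it has Hilbert series $(1+2z)^4$ and $\sum\beta_{i,i+j}t^iz^j=(1+(3t+2t^2)z)^4$. Thus Lemma~\ref{lem:color} can be strictly stronger than both bounds derived from it.
\end{example}

\section{The linear strand of balanced pseudomanifolds}\label{sec:pseudo}

A \emph{normal pseudomanifold} is a connected pure $(d-1)$-dimensional complex in which every $(d-2)$-face lies in exactly two facets and the links of all smaller faces are connected. For such a complex $\Delta$ with $d\ge3$, we take three results from the literature, as is done in \cite{JV} following \cite{MurTight}.
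\begin{enumerate}
\item[(a)] If $\FF$ is infinite, there are linear forms $\theta_1,\dots,\theta_{d+1}$ such that multiplication by each $\theta_k$ on $\FF[\Delta]/(\theta_1,\dots,\theta_{k-1})$ is injective in degrees $0$ and $1$ (Fogelsanger \cite{Fo}; see also \cite[Theorem 5.7]{MuNo}).
\item[(b)] If multiplication by a linear form $\theta$ on $A=S/I$ is injective in degrees $0$ and $1$, then $\beta^S_{i,i+1}(A)\le\beta^{S/\theta S}_{i,i+1}(A/\theta A)$ \cite[Corollary 8.5]{MN}.
\item[(c)] If $\Delta$ is balanced, then $2h_2(\Delta)\ge(d-1)h_1(\Delta)$ \cite[Theorem 3.4]{KN}.
\end{enumerate}
With these, \cite[Theorem 6.4]{JV} follows from the case $j=2$ of Proposition~\ref{prop:peel}.

\begin{theorem}
Let $d\ge3$, and let $\Delta$ be a $(d-1)$-dimensional balanced normal pseudomanifold on $n$ vertices. Put $N=n-d-1$ and $b=(n-d)(n-2d+2)/2$. Let $x_px_q$ ($p\le q$) be the $b$-th largest monomial of degree $2$ in $N$ variables. Then, for all $i\geq 0$,
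\[
\beta_{i,i+1}(\FF[\Delta])\le(p-1)\binom Ni-\binom p{i+1}+\binom qi.
\]
\end{theorem}

\begin{proof}
Both sides vanish for $i=0$, so let $i\ge1$. We may extend scalars and assume that $\FF$ is infinite. Write $A=\FF[\Delta]/(\theta_1,\dots,\theta_{d+1})$ as $\FF[x_1,\dots,x_N]/I$, and let $b'=\dim_\FF I_2$. By (a) and (c), $\dim_\FF A_2=h_2-h_1\ge(d-3)(n-d)/2$, which says that $b'\le b$. Lemmas~\ref{lem:basic}(iii) and~\ref{lem:span}(i) and Proposition~\ref{prop:peel} give
\[
c_{i,1}(A)\le\sum_u\binom{\max(u)-1}{i-1},\qquad
c_{i-1,2}(A)\le\sum_{u\notin L_{b'}}\left[\binom N{i-1}-\binom{\max(u)-1}{i-1}\right],
\]
where $u$ runs over monomials of degree $2$. By (b) and Lemma~\ref{lem:basic}(ii), $\beta_{i,i+1}(\FF[\Delta])$ is therefore at most $\sum_{u\in L_{b'}}\binom{\max(u)-1}{i-1}$. Enlarging $b'$ to $b$ and grouping the terms by $r=\min(u)$, we get the upper bound
\[
\sum_{r=1}^{p-1}\left[\binom Ni-\binom{r-1}i\right]+\binom qi-\binom{p-1}i=(p-1)\binom Ni-\binom p{i+1}+\binom qi.\qedhere
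\]
\end{proof}

\section{Stacked cross-polytopal spheres}\label{sec:stacked}

A \emph{stacked cross-polytopal sphere} on $n=kd$ vertices is a connected sum of $k-1$ boundaries of $d$-dimensional cross-polytopes. Its Betti numbers are found in \cite[Theorem 7.7]{JV} by solving a recursion. One can instead add up the contributions of all summands at once. The additivity under connected sums that we use is well known; compare \cite{ChK,CSS}.

\begin{theorem}
Let $d\ge3$ and $k\ge2$, and let $\Delta$ be a stacked cross-polytopal $(d-1)$-sphere on $n=kd$ vertices. For $0\le i\le n-d$, the number $\beta_{i,i+j}(\FF[\Delta])$ equals
\[
\begin{cases}
(k-2)\binom{n-d}{i+1}-(k-1)\binom{n-2d}{i+1}+d(k-1)\binom{n-2d}{i-1}&\text{if }j=1,\\[4pt]
(k-1)\binom dj\binom{n-2d}{i-j}&\text{if }2\le j\le d-2,\\[4pt]
(k-2)\binom{n-d}{i-1}-(k-1)\binom{n-2d}{i-d-1}+d(k-1)\binom{n-2d}{i-d+1}&\text{if }j=d-1.
\end{cases}
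\]
The only other nonzero Betti numbers are $\beta_{0,0}=\beta_{n-d,n}=1$.
\end{theorem}

\begin{proof}
We use Hochster's formula $\beta_{i,i+j}(\FF[\Delta])=\sum_{|Y|=i+j}\dim_\FF\HH_{j-1}(\Delta_Y;\FF)$, where $\Delta_Y$ is the subcomplex induced on the vertex set $Y$ \cite[Theorem 5.5.1]{BH}. Restoring the $k-2$ facets used for gluing produces a complex $X$ with the same $(d-2)$-skeleton. For $j\le d-2$ we may thus replace $\Delta$ by $X$.

The complex $X$ is a union of $k-1$ cross-polytope boundaries $\Diamond$, each after the first meeting the union of its predecessors in a simplex. If $Y$ meets $\Diamond$ in a union of $j$ antipodal pairs, then $\Diamond_Y$ is a $(j-1)$-sphere. This happens for $\binom dj\binom{n-2d}{i-j}$ sets $Y$ of size $i+j$. If $Y$ contains exactly one vertex of some antipodal pair, then $\Diamond_Y$ is a cone.

For $j\ge2$, the Mayer-Vietoris sequence gives $\HH_{j-1}(X_Y)=\bigoplus_\Diamond\HH_{j-1}(\Diamond_Y)$, which proves the second line. For $j=1$, the number of components of $X_Y$ is the total number of components of the $\Diamond_Y$, minus the number of gluing facets that meet $Y$. Summing over $Y$, we get
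\begin{align*}
\beta_{i,i+1}={}&(k-1)\left[\binom n{i+1}-\binom{n-2d}{i+1}+d\binom{n-2d}{i-1}\right]\\
&-(k-2)\left[\binom n{i+1}-\binom{n-d}{i+1}\right]-\binom n{i+1},
\end{align*}
which is the first line. Since $\Delta$ is a sphere, $\FF[\Delta]$ is Gorenstein and $\beta_{i,i+j}=\beta_{n-d-i,n-i-j}$. This gives the remaining assertions.
\end{proof}

\end{document}
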